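# Multiple inclusive gluon production at mid rapidity: beyond pairwise factorization in p-A scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute $n$-gluon inclusive production in p-A scattering for every $n$ and finite $N_c$, without assuming that averages of Wilson lines factorize into dipoles. The target is Gaussian, with saturation momentum $Q_s$ large compared with the inverse projectile radius $1/R$. We prove that factorization becomes exact for spectra at fixed momenta, and give their HBT and Bose enhancement terms in closed form. For the elliptic anisotropy, factorization misses the leading term. This term comes from correlations in the target, is of the same order in $1/N_c$ as the HBT term, and exceeds it by a factor proportional to $\ln(Q_sR)$. We obtain all elliptic moments in this limit and show that at fixed multiplicity the leading term of $c_2\{4\}$ cannot be negative.

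## I. Introduction

The ridge seen in p-p and p-Pb collisions [1] raised the question of how much azimuthal correlation is produced before any final state interaction. In the Color Glass Condensate this was first studied with glasma graphs [2]. Their correlations were later traced to Bose enhancement in the incoming wave functions and to Hanbury Brown–Twiss (HBT) interference [3,4].

Altinoluk, Armesto, Kovner and Lublinsky [5] extended this analysis to a dense target for two and three gluons. Following Refs. [4,6], they replaced averages of Wilson lines by sums of products of dipoles, arguing that other terms are suppressed by the projectile area. They found that Bose enhancement in the target is then subleading at large $N_c$. The same pairwise rule was used to resum multiplicity fluctuations [7]. Agostini, Altinoluk and Armesto [8] gave diagrammatic rules for it, reached four gluons and found a negative $c_2\{4\}$.

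There are known reasons to question the rule. The exact double dipole of the McLerran–Venugopalan (MV) model [9] is correlated already at order $1/N_c^2$ [4,10], a mismatch pointed out in Ref. [11]. The glasma energy density has a correlation that falls only as the inverse square of the distance [12], which gives logarithmically enhanced fluctuations [13]. Exact averages are available for a few Wilson lines, and were evaluated numerically for four quark dipoles in Ref. [14]. We know of no controlled result for an arbitrary number of gluons.

The purpose of this paper is to give one. We take the target average with error bounds, for all $n$ and at finite $N_c$. The pairwise rule turns out to be correct at fixed momenta, but wrong at leading order for the elliptic moments. For an MV projectile of area $S_\perp$ on an MV target we find

$$
c_2\{2\}\simeq\frac{4\pi}{N_c^2-1}\left[1+\frac{1}{2(N_c^2-1)}\right]\left(\frac{\langle k^2\rangle}{Q_s^2}\right)^2\frac{\ln (Q_sR)}{Q_s^2S_\perp},
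\tag{1}
$$

where $\langle k^2\rangle$ is taken over the momentum bin. The pairwise rule gives no logarithm.

In Section II we derive the spectra at fixed momenta, and in Section III the azimuthal moments. Section IV discusses the results and their limits.

## II. The $n$-gluon inclusive production in dilute-dense scattering

We start from the same approximation as Ref. [5], which keeps the highest power of the projectile charge $\rho$:

$$
\frac{d\sigma}{\prod_j d^2k_j\,d\eta_j}=(4\pi\alpha_s)^n\Big\langle\prod_{j=1}^n\mathcal N(k_j)\Big\rangle_{P,T},\qquad 
\mathcal N(k)=\sum_{i,c}|M_i^c(k)|^2,
\tag{2}
$$

$$
M_i^c(k)=\int_x e^{ik\cdot x}\Big[E_i^a(x)-i\frac{k_i}{k^2}\rho^a(x)\Big]U^{ac}(x).
\tag{3}
$$

Here $\int_x=\int d^2x$, $U$ is the adjoint Wilson line, and $E$ is the Weizsäcker–Williams field of the projectile, with $\nabla\cdot E=\rho$. We write $Q=Q_s$, $\nu=N_c^2-1$ and $\ell=\ln(QR)$.

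The target field is Gaussian and local in the longitudinal direction. It is then fixed by the adjoint dipole $d(r)=e^{-\Gamma(r)}$. We treat the Golec-Biernat–Wüsthoff (GBW) [15] and MV forms,

$$
\Gamma_{\rm GBW}=\frac{Q^2r^2}{4},\qquad 
\Gamma_{\rm MV}=\frac{Q^2}{2\ell m^2}\big[1-mrK_1(mr)\big]\simeq\frac{Q^2r^2}{4\ell}\ln\frac1{mr}.
\tag{4}
$$

The limit is $Q\to\infty$ at fixed $R$, $m$, $n$ and $N_c$. In estimates we set $Q=1$, so that $R\to\infty$ with $mR$ fixed. The letters $c$ and $C$ denote positive constants independent of $R$ and of the coordinates. Both forms of $\Gamma$ increase with $r$ and obey $\Gamma\le C(1+r^2)$ and, for $r\ge1$,

$$
\Gamma(r)\ge c\,\bar r^{\,2}\,\frac{1+\ln(R/\bar r)}{\ell},\qquad \bar r=\min(r,R).
\tag{5}
$$

### A. Projectile averaging in $n$-gluon production

Let $w(x)=(1+|x|/R)^{-3}$. We consider two kinds of projectile.

A *smooth* projectile is any ensemble, Gaussian or not, with $|E|+R|\nabla E|\le\xi w$, where $\xi$ has finite moments. We work at fixed $\rho$ and average at the end. Error terms carry a factor $\xi^{2n}$, which we leave implicit.

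A *local* projectile is the MV model, $\langle\rho^a(x)\rho^{a'}(y)\rangle_P=\delta^{aa'}\mu^2(x)\delta^{(2)}(x-y)$, with a smooth profile $\mu$ supported in $|x|<R$. Its field is screened by $1/q^2\to1/(q^2+m^2)$. Convolving two Weizsäcker–Williams kernels gives

$$
\langle E_i^a(x)E_j^{a'}(y)\rangle_P=\delta^{aa'}\delta_{ij}\frac{\mu(x)\mu(y)}{4\pi}\ln_+\frac{R}{|x-y|}+O\big(w(x)w(y)\big),
\tag{6}
$$

where $\ln_+=\max(\ln,0)$. The correlator $\langle E\rho\rangle_P$ is at most of order $1/|x-y|$.

The short-distance singularities are harmless. Each coordinate enters exactly one Wick contraction, and our bounds on target averages are stable when points move by $O(1)$. In error terms we may therefore average each contraction over unit cells. An $EE$ contraction is then $O(\ell\,ww)$, and one containing $\rho$ is $O(ww)$.

### B. Target averaging in $n$-gluon production

For a Gaussian target the average of a tensor product of Wilson lines is a matrix exponential [14,16],

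$$
\big\langle U(x_1)\otimes\dots\otimes U(x_{2n})\big\rangle_T=e^{-H},\qquad H=\Phi^2,\qquad \Phi^a=\sum_\alpha e(x_\alpha)T^a_\alpha .
\tag{7}
$$

The $e(x)$ are vectors in an auxiliary Euclidean space, whose scalar products represent the two-point function of the target field. They satisfy $N_c|e(x)-e(y)|^2=\Gamma(x-y)$. Squares and dots include sums over this space and over color.

Final colors are summed, so $e^{-H}$ acts on the product $|0\rangle$ of $n$ normalized singlets, one per gluon. We therefore work in the space of global singlets, where a common shift of the $e$'s has no effect.

**Isolated charges.** Let $\Phi=\sum e_\alpha T_\alpha$ have at most $2n$ sites, each carrying one or two lines. Let $P_1$ project on states in which site 1 is a singlet, and let $\epsilon=\min_{\alpha\ne1}|e_\alpha-e_1|$. We claim that

$$
\Phi^2\ge c\,\epsilon^2(1-P_1).
\tag{8}
$$

The proof uses group commutators to rotate one site alone, a device familiar from control theory. For $\alpha\neq1$ put $u_\alpha=(e_1-e_\alpha)/|e_1-e_\alpha|^2$ and

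$$
g_\alpha=\exp\Big[i\theta^a\sum_\beta u_\alpha\cdot(e_\beta-e_\alpha)T^a_\beta\Big].
$$

This rotates site 1 by $e^{i\theta\cdot T}$ and leaves site $\alpha$ untouched. Any element of $SU(N_c)$ is reached with $|\theta|\le C$. On a global singlet $\psi$ the generator acts as $\theta^a u_\alpha\cdot\Phi^a$, so $\|(g_\alpha-1)\psi\|\le C\|\Phi\psi\|/\epsilon$.

Every element of $SU(N_c)$ is a group commutator [17]. Any $h$ can thus be written as $[h_2,[h_3,\dots]]$, with one entry for each other site. Form the same word $g$ from the corresponding $g_\alpha$. It acts as $h$ on site 1 and trivially on every other site.

The quantity $\|(g-1)\psi\|$ is subadditive under products of unitaries and unchanged by inversion. It is therefore at most $C\|\Phi\psi\|/\epsilon$. Averaging over $h$ with the Haar measure turns $g$ into $P_1$, which proves Eq. (8).

**Expansion around isolated dipoles.** Group the lines into dipoles $(x_j,y_j)$ with centers $b_j$ and sizes $r_j$. Define

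$$
\Lambda=1+\max_j|r_j|,\qquad\delta_{jk}=\sqrt{\Gamma(b_j-b_k)},\qquad \delta_j=\min_{k\ne j}\delta_{jk},\qquad\delta_*=\min_j\delta_j .
$$

Call dipole $j$ isolated if $\delta_j\ge K\Lambda^3$, with $K$ a large constant. Let $A$ be the set of isolated dipoles. Put

$$
T_j^\pm=T_{x_j}\pm T_{y_j},\qquad e_j^\pm=\tfrac12[e(x_j)\pm e(y_j)],\qquad \Delta_j=e_j^-T_j^-,\qquad \Phi_0=\Phi-\sum_{j\in A}\Delta_j .
$$

Since $T_j^+\cdot T_j^-=T_j^-\cdot T_j^+=0$, we have $H=H_0+W$ with

$$
H_0=\Phi_0^2+\sum_{j\in A}\Delta_j^2,\qquad W=2\sum_{j\in A}\Phi_0\cdot\Delta_j+\sum_{j\neq k\in A}\Delta_j\cdot\Delta_k .
\tag{9}
$$

The operator $\Delta_j^2=\Gamma(r_j)[1-(T_j^+)^2/4N_c]$ depends only on the Casimir of dipole $j$. Hence $H_0$ preserves the set $S\subseteq A$ of *excited*, that is non-singlet, dipoles. Let $P_S$ project on this sector.

In $\Phi_0$ each isolated dipole is a single site at $e_j^+$, within $C\Lambda$ of $e(b_j)$. Equation (8) then gives $H_0\ge c\,\delta_S^2$ in sector $S\neq\emptyset$, where $\delta_S=\max_{j\in S}\delta_j$.

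We call each factor $\Delta_j$ in $W$ a *leg*. It has norm at most $C\Lambda$. It changes the status of dipole $j$ only, and always excites $j$ if $j$ is a singlet.

Expand $e^{-H}$ in the Dyson series in $W$. A *step* is one vertex $W'$ followed by propagation in one sector. The first propagator has norm at most one, and we integrate the other time intervals independently over $[0,1]$. Using $\|\Phi_0\psi\|\le\|H_0^{1/2}\psi\|$ and $\sqrt h\,e^{-th}\le t^{-1/2}e^{-th/2}$, we get

$$
\int_0^1dt\,\big\|e^{-tH_0}P_SW'\big\|\le
\begin{cases}(C\Lambda/\delta_S)^{\#\text{legs}},&S\ne\emptyset,\\ C\Lambda^2,&S=\emptyset.\end{cases}
\tag{10}
$$

Two steps ending in $\emptyset$ are never consecutive. Attach each of them to the preceding step, if there is one. We call a step ending in $S\neq\emptyset$, together with its attachment if any, a *link*. A link costs at most $C\Lambda^3/\delta_S\le C/K$, and the number of possible links is bounded. For large $K$ the series converges geometrically, uniformly in the coordinates.

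**The pairwise limit.** Suppose all dipoles are isolated. Terms containing a link sum to $O(\Lambda^5/\delta_*)$. The single step $S\to\emptyset$ is the adjoint of $\emptyset\to S$ and is equally small. Therefore

$$
e^{-H}=\prod_jd(r_j)\,P_\emptyset+O(\Lambda^5/\delta_*).
\tag{11}
$$

Let $\Psi=e^{-H}|0\rangle$, and let $\Psi_{\rm pair}$ be its value under the pairwise rule $\langle U^{ac}(x)U^{a'c'}(y)\rangle_T=\delta^{aa'}\delta^{cc'}d(x-y)/\nu$. Both vectors are bounded. Set $a=R^\varepsilon$ and divide the configurations into three classes.

- If some line is farther than $a$ from all others, both vectors are $O(e^{-ca^2})$. For $\Psi$ this follows from Eq. (8).
- If the lines form $n$ pairs of size at most $a$, with centers more than $R^{1/2}$ apart, Eq. (11) gives $\|\Psi-\Psi_{\rm pair}\|\le Ca^5R^{-1/2}$. The volume of this class, weighted by $\prod w$, is $O(R^{2n}a^{2n})$.
- Otherwise there are fewer than $n$ clusters, or two pairs lie within $R^{1/2}$. The weighted volume is $O(R^{2n-1}a^{2n+2})$.

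For small $\varepsilon$ we conclude that

$$
\int\prod_\alpha d^2x_\alpha\,w(x_\alpha)\,\|\Psi-\Psi_{\rm pair}\|\le CR^{2n-1/3}.
\tag{12}
$$

### C. Identifying terms in $n$-gluon production

Under the pairwise rule the amplitudes at fixed $\rho$ are Gaussian, with $M(-k)=M(k)^*$ and $\langle M_i^c(k)M_j^{c'}(k')^*\rangle_T=\delta^{cc'}\mathcal K_{ij}(k,k')$. Here

$$
\mathcal K_{ij}(k,k')=\frac1\nu\int\frac{d^2q}{(2\pi)^2}\,\tilde d(q)\,L_i(k,q)L_j(k',q)\,\tilde\rho^a(k-q)\tilde\rho^a(k'-q)^* .
$$

Tildes denote Fourier transforms, and $L(k,q)=(k-q)/(k-q)^2-k/k^2$ is the Lipatov vertex, screened when $E$ is.

Wick contractions join the gluons into closed chains. Each chain has a color factor $\nu$ and can be traversed in two directions. With Eq. (12) we obtain

$$
\Big\langle\prod_j\mathcal N(k_j)\Big\rangle_T=\sum_{\pi}\prod_{(j_1\dots j_l)\in\pi}\frac\nu2\sum_{\sigma_i=\pm}{\rm tr}\big[\mathcal K(\sigma_1k_{j_1},\sigma_2k_{j_2})\cdots\mathcal K(\sigma_lk_{j_l},\sigma_1k_{j_1})\big]+O(R^{2n-1/3}).
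\tag{13}
$$

The sum runs over permutations of the $n$ gluons and the product over their cycles. The error is uniform for $|k_j|\ge cQ$, and the uncorrelated term is of order $R^{2n}$ for $k_j\sim Q$. For a local projectile Eq. (13) holds after averaging over $\rho$, with both orders multiplied by $\ell^n$.

For a Gaussian projectile, each term of the average of Eq. (13) defines a bipartite graph. Its $n$ edges are the factors $\mathcal K$, and its vertices are the color loops.

- A loop of final color with $l$ edges ties together $l$ observed momenta, up to signs. This is $l$-gluon HBT interference.
- A loop of projectile color with $l$ edges ties together $l$ incoming momenta. This is $l$-gluon Bose enhancement.
- A graph with $v$ vertices carries $\nu^{v-n}$, so the leading connected terms are the trees. For $n=3$ these are two stars and a path, which are the HBT, Bose and mixed terms of Ref. [5].

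## III. The azimuthal moments of $n$-gluon production in dilute-dense scattering

An HBT peak covers only a fraction $1/(QR)^2$ of momentum space. A much lower but broad correlation can therefore outweigh it in a Fourier coefficient, and Eq. (13) is not accurate enough to decide this. We study instead

$$
N[f]=\int\frac{d^2k}{(2\pi)^2}f(k/Q)\,\mathcal N(k),\qquad\delta N[f]=N[f]-\langle N[f]\rangle_T ,
\tag{14}
$$

with $f$ smooth, even, and compactly supported away from the origin. Moments of $N[f]$ are integrals of the spectra (2). In coordinate space,

$$
N[f]=\int_{b,r}\chi^{aa'}[U(x)U^\dagger(y)]^{aa'},\qquad \chi^{aa'}=\hat f(r)E^a_i(x)E^{a'}_i(y)+\text{terms with }\rho ,
\tag{15}
$$

where $\hat f(r)=\int d^2k\,f(k)e^{ik\cdot r}/(2\pi)^2$. All kernels in $\chi$ fall faster than any power of $r$, so powers of $\Lambda$ are harmless. From now on, dipole $j$ consists of the two lines of gluon $j$.

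### A. Target averaging in the azimuthal moments

The $n$th moment of $\delta N$, for $n\ge2$, involves the vector

$$
\Psi_c=\Big\langle\bigotimes_j\big[U(x_j)\otimes U(y_j)-d(r_j)\big]\Big\rangle_T|0\rangle .
$$

Let $\Pi$ symmetrize the two color indices of every dipole. We show that

$$
\|\Psi_c\|\le C\Lambda^C\prod_j\frac1{1+\delta_j},
\tag{16}
$$

$$
\Big\|\Pi\Psi_c-\prod_jd(r_j)\sum_{\rm pairings}\prod_{\{j,k\}}V_{jk}\,|0\rangle\Big\|\le\frac{C\Lambda^C}{1+\delta_*}\prod_j\frac1{1+\delta_j}.
\tag{17}
$$

The sum runs over pairings of the dipoles and is empty for odd $n$. The pair potential is

$$
V_{jk}=\frac{F_{jk}^2}{\nu(1+\delta_{jk}^2)},\qquad F_{jk}=\Gamma(x_j-y_k)+\Gamma(y_j-x_k)-\Gamma(x_j-x_k)-\Gamma(y_j-y_k).
\tag{18}
$$

Note that $F_{jk}=8N_c\,e_j^-\cdot e_k^-$, so $|F_{jk}|\le C\Lambda^2$.

**The bound (16).** Multiply out the product in $\Psi_c$ and expand each term as in Section II B, with the same set $A$ throughout. An isolated dipole without legs stays a singlet and contributes exactly $d(r_j)$, so it cancels against its subtraction. Only terms in which every isolated dipole has a leg survive.

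The first leg on $j$ excites it, and by Eq. (10) costs at most $C\Lambda/\delta_j$. At most $n$ links contain first legs, and the other links sum geometrically. For $j\notin A$ we have $1\le(1+K\Lambda^3)/(1+\delta_j)$. This gives Eq. (16).

**The leading term (17).** If some dipole is not isolated, then $\delta_*<K\Lambda^3$. Equation (17) then follows from Eq. (16) and $\delta_{jk}\ge\delta_j,\delta_k$.

Now let all dipoles be isolated. Exchanging the two indices of dipole $j$ leaves $H_0$, $\Phi_0$ and $|0\rangle$ unchanged and reverses the sign of $\Delta_j$. In $\Pi\Psi_c$ each dipole therefore has an even number of legs. Besides the $n$ first legs there are at least $n$ repeated ones.

A repeated leg in a step ending in $S\ne\emptyset$ gives an extra factor $C\Lambda^3/\delta_*$. Such terms belong to the right side of Eq. (17). In the remaining terms all repeated legs lie in steps returning to $\emptyset$, so there are at least $n/2$ returns.

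Since $\Phi_0$ vanishes on $\emptyset$, each departure from $\emptyset$ uses two legs, and these must be first legs. There are thus at most $n/2$ departures. Both numbers must equal $n/2$, and no other step can occur. The only surviving histories are

$$
\emptyset\to\{j,k\}\to\emptyset\to\{j',k'\}\to\dots\to\emptyset ,
$$

with each dipole appearing once.

The vertex acts as $2\Delta_j\cdot\Delta_k|0\rangle=(F_{jk}/N_c)\,T_{x_j}\cdot T_{x_k}|0\rangle$. This state has squared norm $F_{jk}^2/\nu$. It consists of two adjoint charges coupled to a singlet, and is an eigenstate of $H_0$ with excitation energy

$$
\omega_{jk}=N_c|e_j^+-e_k^+|^2-\tfrac14[\Gamma(r_j)+\Gamma(r_k)]=\delta_{jk}^2\,[1+O(\Lambda/\delta_{jk})].
$$

Let $t_l$ be the durations of the $n/2$ excitations. The remaining time integrals give $(1-\sum t_l)_+^{n/2}/(n/2)!$, and the factorial cancels against the orderings of the pairs. Integrating over the $t_l$ gives $\prod\omega_{jk}^{-1}[1+O(\delta_*^{-2})]$. This proves Eq. (17).

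As a check, at large $N_c$ and large separation $V_{jk}$ agrees with the quark double dipole in Eq. (30) of Ref. [10], once each adjoint dipole is written as a squared fundamental one.

**Integration over positions.** Define $J_l=\sup_{b'}\int_bw(b)\,[1+\sqrt{\Gamma(b-b')}\,]^{-l}$. Equation (5) and the Cauchy–Schwarz inequality give

$$
J_2\le C\ell\ln\ell,\qquad J_3\le C,\qquad J_1\le CR\sqrt{J_2}.
$$

Join each dipole to its nearest neighbor. Each component of this graph consists of one mutual pair with trees attached. We sum over the finitely many graphs and integrate from the leaves inward.

A tree vertex gives $J_1$ and a mutual pair gives $CR^2J_2$. In Eq. (17) the closest pair gives $CR^2J_3$ instead. Apart from powers of $\Lambda$, the right sides of Eqs. (16) and (17), weighted by $\prod w(b_j)$, thus integrate to

$$
O\big(R^n(\ell\ln\ell)^{n/2}\big)\qquad\text{and}\qquad O\big(R^n(\ell\ln\ell)^{n/2-1}\big),
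\tag{19}
$$

respectively.

It remains to evaluate $V$. Let $z=|b-b'|$ and $y=\ln(R/z)/\ell$. For $2\Lambda\le z\le R$ we write $F$ as an integral of $r_ir_j'\partial_i\partial_j\Gamma$ over the two dipoles. In the MV model $\partial_i\partial_j\Gamma=\delta_{ij}K_0(mz)/2\ell+O(1/\ell)$, while in the GBW model it equals $\delta_{ij}/2$. Hence $F\simeq\tau\,r\cdot r'/2$ and $\Gamma\simeq\tau z^2/4$, so that

$$
V=\frac{(r\cdot r')^2}{\nu z^2}\,\tau(y)+O\Big(\frac{\Lambda^C}{\ell z^2}+\frac{\Lambda^C}{(1+\Gamma)^2}\Big),\qquad\tau_{\rm GBW}=1,\quad\tau_{\rm MV}=y .
\tag{20}
$$

The first term integrates to a logarithm, since $d^2z/z^2=2\pi\ell\,dy$. The error terms integrate to $O(\Lambda^C)$. So do the region $z<2\Lambda$ and, with the weight $w$, the region $z>R$, where $V\le C\Lambda^C/R^2$.

The integrals over dipole sizes define a response tensor. Up to $O(1/\ell)$ it is

$$
t_{ij}[f]=\int_r\hat f(r)\,r_ir_j\,d(r)=-\int d^2\kappa\,f(\kappa)\,\partial_i\partial_jp(\kappa),\qquad p(\kappa)=\frac{e^{-\kappa^2}}{\pi},\quad\kappa=\frac kQ .
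\tag{21}
$$

### B. Projectile averaging in the azimuthal moments

For a smooth projectile, $\chi^{aa'}=\hat f(r)E_i^a(b)E_i^{a'}(b)$ up to terms of order $1/R$. These terms are negligible by Eqs. (16) and (19). The leading tensor is symmetric, so Eq. (17) applies.

Let $G=E_i^aE_i^a$. Each pair contributes $\int_{b,b'}G(b)G(b')V$, and replacing $G(b')$ by $G(b)$ for $z<R$ costs only $O(R^2)$. Restoring $Q$, we arrive at our main result:

$$
\boxed{\;\Big\langle\prod_{j=1}^n\delta N[f_j]\Big\rangle=(N_0^2\lambda)^{n/2}\Bigg[\sum_{\rm pairings}\prod_{\{j,k\}}{\rm tr}\big(t[f_j]\,t[f_k]\big)+O\Big(\frac{(\ln\ell)^{n/2}}{\ell}\Big)\Bigg]\;}
\tag{22}
$$

with

$$
\lambda=\frac{2\pi\gamma\,\ln(QR)}{(N_c^2-1)\,Q^2S_\perp},\qquad N_0=\int_bG,\qquad\frac1{S_\perp}=\frac{\int_bG^2}{N_0^2}.
\tag{23}
$$

Here the average is over the target at fixed $\rho$. The coefficient $\gamma=\int_0^1\tau\,dy$ equals $1$ for GBW and $1/2$ for MV.

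For a local projectile we also contract the fields. Replace each $EE$ contraction between dipoles $j$ and $k$, including $j=k$, by

$$
\delta^{aa'}\delta_{ii'}\,\frac{\mu(b_j)\mu(b_k)}{4\pi}\ln_+\frac{R}{1+|b_j-b_k|}.
$$

Terms containing the difference, or a contraction with $\rho$, lose one power of $\ell$ by Eq. (6). By Eqs. (16) and (19) they lie within the error in Eq. (22). What remains is symmetric in each dipole, so Eq. (17) applies again.

A contraction between two different pairs of Eq. (17) also loses a power of $\ell$, because its logarithm integrates to $O(R^2)$ over their relative position. Within one pair the contractions sum to

$$
\bar G(b)\bar G(b')\Big(1+\frac{y^2}{\nu}\Big),\qquad \bar G=\frac{\nu\mu^2\ell}{2\pi}.
$$

Equation (22) therefore holds for the joint average over $P$ and $T$, with $G\to\bar G$ and

$$
\gamma=\int_0^1dy\,\tau(y)\Big(1+\frac{y^2}\nu\Big)=1+\frac1{3\nu}\ \ ({\rm GBW}),\qquad\frac12+\frac1{4\nu}\ \ ({\rm MV}).
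\tag{24}
$$

We still need the subtracted term $\langle N[f]\rangle_T$. Let $g(|\kappa|)\ge0$ define a momentum bin. For a smooth projectile,

$$
\langle N[f]\rangle_T=N_0\int_r\hat f\,d+O(R).
$$

The first term vanishes for $f=ge^{2i\phi}$, and the remainder is small compared with $\delta N\sim R\sqrt\ell$.

For a local projectile, $\langle N[f]\rangle_T$ is a quadratic form $\int d^2q\,\Omega(q)|\tilde\rho(q)|^2$, with

$$
\Omega(q)\propto\int d^2k\,f(k)\,\tilde d(k-q)\Big|\frac{q}{q^2+m^2}-\frac k{k^2}\Big|^2 .
$$

Its variance is at most $CR^2\int|\Omega|^2$, and this bounds its higher moments as for any Gaussian quadratic form. There are two cases.

- For $f=ge^{2i\phi}$ the mean vanishes. The $k$ integrals multiplying the two singular terms are $O(q^2)$ and $O(q)$, by angular integration and parity. Thus $\Omega$ is bounded and square integrable, and the form is $O(R)$, against $\delta N\sim R\ell^{3/2}$.
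- For $f=g$ we have $|\Omega|\le C/(q^2+m^2)$ at small $q$. The fluctuation is $O(R^2)$, against a mean $N_0\int gp\sim R^2\ell$.

For both projectiles, then, $N[ge^{2i\phi}]$ can be replaced by $\delta N[ge^{2i\phi}]$ in moments, and $N[g]$ by $N_0\int gp$.

### C. Identifying terms in the azimuthal moments

Equation (22) states that the spectrum fluctuates as

$$
N_0\,h_{ij}\,\partial_i\partial_jp(\kappa),\qquad\langle h_{ij}h_{kl}\rangle=\tfrac\lambda2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
$$

with $h$ Gaussian. This is the effect of a random saturation tensor $Q^2(\delta_{ij}+4h_{ij})$. Anisotropic target domains were proposed in Ref. [18]; here their effective strength and distribution are derived. The consequences are as follows.

- **Shape.** The target contribution to the normalized two-gluon correlation is, as a smeared function,
$$
8\lambda\big[\kappa_1^2\kappa_2^2\cos2\Delta\phi+(\kappa_1^2-1)(\kappa_2^2-1)\big].
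\tag{25}
$$
Higher harmonics have $t_{ij}=0$ and receive no term of order $\lambda$.

- **All elliptic moments.** As in Ref. [8], define $\langle2l\rangle=\langle|N[ge^{2i\phi}]|^{2l}\rangle/\langle N[g]^{2l}\rangle$, so that $c_2\{2\}=\langle2\rangle$ and $c_2\{4\}=\langle4\rangle-2\langle2\rangle^2$. Let $\langle\kappa^2\rangle=\int gp\kappa^2/\int gp$. For $f=ge^{2i\phi}$, Eq. (21) gives ${\rm tr}\,tt=0$ and ${\rm tr}\,tt^*=4\langle\kappa^2\rangle^2(\int gp)^2$. For every $l$, therefore,
$$
\langle2l\rangle=l!\left[\frac{8\pi\gamma\langle\kappa^2\rangle^2\ln(QR)}{(N_c^2-1)Q^2}\right]^l\frac{\big\langle(N_0^2/S_\perp)^l\big\rangle_P}{\langle N_0^{2l}\rangle_P}\,[1+o(1)].
\tag{26}
$$
For a local projectile $N_0$ and $S_\perp$ are constants, with $1/S_\perp=\int\mu^4/(\int\mu^2)^2$. The case $l=1$ then gives Eq. (1), and $c_2\{2l\}/c_2\{2\}^l\to0$ for $l\ge2$.

- **The sign of $c_2\{4\}$.** For a smooth projectile $N_0$ fixes the multiplicity. In a class of events with equal $N_0$,
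$$
\frac{c_2\{4\}}{c_2\{2\}^2}\longrightarrow2\,\frac{{\rm Var}_P(1/S_\perp)}{\langle1/S_\perp\rangle_P^2}\ge0 .
\tag{27}
$$
At this order a negative value can come only from the multiplicity weights in Eq. (26). This does not contradict the negative values of Refs. [8,14], which were found at finite $QR$ in other approximations.

- **Comparison with the pairwise rule.** For a smooth projectile at fixed $\rho$, the two-gluon cycle in Eq. (13) gives
$$
c_2\{2\}_{\rm pair}\simeq\frac{8\pi^2}{\nu Q^2}\,\frac{\int g^2p^2}{(\int gp)^2}\,\frac{\int_bG_{ij}G_{ij}}{N_0^2},\qquad G_{ij}=E^a_iE^a_j .
\tag{28}
$$
For a wide bin and $G_{ij}=G\delta_{ij}/2$, the true result is larger by $4\gamma\ln(QR)$. The area argument fails because the HBT peak and $V$ cost the same power of the area after momentum integration. Moreover, $V$ falls like $1/\Gamma$ and not like $e^{-\Gamma}$, since the dipoles need to be colored only over a fraction $1/\Gamma$ of the target thickness.

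- **Bose enhancement in the target.** The factor $F^2/\nu$ is the two-gluon exchange that gives target Bose enhancement in the dilute limit [10]. Its narrow peak is suppressed by an extra $1/N_c^2$ on a dense target, as found in Ref. [5]. The same exchange survives as the broad correlation (25), which has no such suppression and dominates the elliptic anisotropy.

## IV. Conclusions

We have computed $n$-gluon production on a dense Gaussian target for all $n$ and finite $N_c$, with bounds on the omitted terms. Equation (13) justifies the pairwise rule for spectra at fixed momenta and extends the classification of Ref. [5] to any number of gluons. Equations (22) and (26) give the azimuthal moments. Their leading term is absent from the pairwise rule, so elliptic cumulants computed with that rule do not have the correct large-area limit.

The results are asymptotic in $\ln(Q_sR)$. We have not computed the constant under the logarithm, which can matter at present energies. We have also left out non-Gaussian effects of high energy evolution and other powers of the projectile density, which are needed for odd harmonics. Equations (9) and (10) provide a convergent expansion from which the higher connected target correlations could be obtained.
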